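\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Shannon entropy of Pollaczek polynomials:\\ the universal limit and its Airy correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the behavior for large $n$ of
$$F_n=-\int_{-1}^1\log\big(p_n^2(x)w(x)\big)\,p_n^2(x)w(x)\,dx,$$
where $p_n$ is the orthonormal polynomial of degree $n$ for the weight $w$. Mart\'{\i}nez-Finkelshtein and S\'anchez-Lara proved that $F_n\to\log\pi-1$ for symmetric Pollaczek weights with $\lambda\ge1$, and conjectured the same for $\lambda>0$. We prove this for all Pollaczek weights, symmetric or not, and find the next term. It has order $n^{-2/3}$, does not depend on $\lambda$, and its constant is a renormalized entropy of the Airy function. Both results are cases of general theorems on weights with monotone recurrence coefficients. We also show that $\limsup F_n\le\log\pi-1$ whenever $w>0$ a.e., but that $F_n\to-\infty$ for some bounded weights which are smooth and positive on $(-1,1)$.
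\end{abstract}

\section{Introduction and statement of results}

The Shannon entropy $-\int\rho\log\rho$ of a quantum probability density $\rho$ quantifies how widely a particle is spread. In many solvable models $\rho$ is a weight times the square of an orthogonal polynomial, and highly excited states correspond to large degrees; see the survey \cite{DMS}. Let $w$ be a weight on $[-1,1]$ with integral one. Its orthonormal polynomials $p_n(x)=\gamma_nx^n+\dots$, $\gamma_n>0$, satisfy
\begin{equation}\label{rec}
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1}.
\end{equation}
We write $\rho_n=p_n^2w$ and consider
$$
F_n=-\int_{-1}^1\rho_n\log\rho_n\,dx,\qquad G_n=\int_{-1}^1\rho_n\log w\,dx,\qquad E_n=F_n+G_n .
$$

The limit
\begin{equation}\label{limit}
\lim_{n\to\infty}F_n=\log\pi-1
\end{equation}
goes back to the work of Aptekarev, Buyarov and Dehesa \cite{ABD} on Jacobi and Bernstein--Szeg\H{o} weights. For weights with the Szeg\H{o} property $\int\log w\,(1-x^2)^{-1/2}dx>-\infty$, Beckermann, Mart\'{\i}nez-Finkelshtein, Rakhmanov and Wielonsky \cite{BMRW} showed that $\log\pi-1$ is an asymptotic upper bound, and gave a criterion for it to be attained. On the unit circle, Denisov and Kupin \cite{DK} found Szeg\H{o} measures whose polynomial entropy is unbounded along a subsequence, while Alexis, Aptekarev and Denisov \cite{AAD} proved convergence for Muckenhoupt $A_2$ weights. Outside the Szeg\H{o} class, Levin and Lubinsky \cite{LL} treated entropy integrals for regular exponential weights. Terms beyond the limit are known for Gegenbauer polynomials \cite{SL}.

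The standard examples outside the Szeg\H{o} class are the Pollaczek weights. For $\lambda>0$ and $a\ge|b|$ they are given by
\begin{equation}\label{poll}
w(x)=\frac{2^{2\lambda}(\lambda+a)}{2\pi\Gamma(2\lambda)}(1-x^2)^{\lambda-1/2}e^{(2\arccos x-\pi)t}\,|\Gamma(\lambda+it)|^2,\qquad t=\frac{ax+b}{\sqrt{1-x^2}},
\end{equation}
and their recurrence coefficients are (see \cite[Appendix]{Sz})
\begin{equation}\label{pollrec}
a_n=\frac12\sqrt{\frac{n(n+2\lambda-1)}{(n+\lambda+a)(n+\lambda+a-1)}},\qquad b_n=-\frac{b}{n+\lambda+a}.
\end{equation}
Mart\'{\i}nez-Finkelshtein and S\'anchez-Lara \cite[Theorem 1.1]{MS} proved \eqref{limit} for $b=0$ and $\lambda\ge1$, without a rate, and conjectured it for $\lambda>0$. We cover the whole family and determine the rate. Put
\begin{equation}\label{kappa}
\kappa=\lim_{T\to\infty}\left(-\int_{-T^2}^\infty\Ai^2(\xi)\log\Ai^2(\xi)\,d\xi-\frac T\pi\big(\log(4\pi T)-2\big)\right).
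\end{equation}

\begin{thm}\label{thPoll}
The limit \eqref{kappa} exists and is positive. For every Pollaczek weight, with $\lambda>0$ and $a\ge|b|$,
$$
F_n=\log\pi-1+\kappa\,\frac{(2a+2b)^{1/3}+(2a-2b)^{1/3}}{n^{2/3}}+o(n^{-2/3}),\qquad n\to\infty .
$$
\end{thm}

\begin{remark}
Thus $n^{-2/3}$ is the exact rate whenever $a>0$, that is, whenever the Szeg\H{o} condition fails. A rough quadrature suggests $\kappa\approx0.38$; we prove only $\kappa>0$.
\end{remark}

How far does \eqref{limit} extend? The upper bound and the criterion of \cite{BMRW} turn out not to need the Szeg\H{o} condition.

\begin{thm}\label{thET}
If $w>0$ a.e.\ on $[-1,1]$, then $\limsup F_n\le\log\pi-1$. Moreover, \eqref{limit} holds along a subsequence if and only if, along that subsequence,
\begin{equation}\label{ui}
\lim_{M\to\infty}\limsup_{n}\int_{\{\rho_n>M\}}\rho_n\log\rho_n\,dx=0 .
\end{equation}
\end{thm}

The limit itself, however, can fail along every subsequence, even for a weight that decays like a Pollaczek weight.

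\begin{thm}\label{thEx}
Let $v$ be an even weight, continuous and positive on $(-1,1)$, that tends to $0$ at $\pm1$ and violates the Szeg\H{o} condition. There is an even weight $w$ with $w/v\in C^\infty(-1,1)$ and $C^{-1}v\le w\le C\sqrt v$, for which $F_n\to-\infty$.
\end{thm}

Some regularity is therefore needed. Monotonicity of the recurrence coefficients suffices, however slowly they converge. Let $\Delta y_n=y_{n+1}-y_n$ and $e_n^\pm=b_n\pm(a_n+a_{n+1})$.

\begin{thm}\label{thMon}
Assume that
\begin{equation}\label{M}
w>0\text{ a.e.},\qquad \sum|\Delta a_n|<\infty,\qquad \text{both sequences $e_n^\pm$ are eventually monotone}.
\end{equation}
Then \eqref{limit} holds if and only if $w\log^+w\in L^1$.
\end{thm}

For even weights, the last two conditions in \eqref{M} hold as soon as $a_n$ is eventually monotone. If the coefficients converge like a power of $n$, the second term is universal too. Fix $0<\alpha<2$. We call the endpoint $\pm1$ \emph{soft} if, for some $c_\pm>0$,
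$$
\Delta^2(2a_n\pm b_n)=-\alpha(\alpha+1)c_\pm n^{-\alpha-2}(1+o(1)).
$$
We call it \emph{hard}, and put $c_\pm=0$, if $\Delta^2(2a_n\pm b_n)=O(n^{-4})$.

\begin{thm}\label{thAiry}
Assume \eqref{M}, that $w\in L^p$ for some $p>1$, and that each endpoint is soft or hard. Then
$$
F_n=\log(2\pi a_n)-1+\Big(\kappa\big[(2\alpha c_+)^{1/3}+(2\alpha c_-)^{1/3}\big]+o(1)\Big)\,n^{-(1+\alpha)/3}.
$$
\end{thm}

\begin{remark}
If at least one endpoint is soft, then $\log(2a_n)\sim-\frac12(c_++c_-)n^{-\alpha}$. So $F_n$ approaches its limit from above for $\alpha>1/2$, and from below for $\alpha<1/2$.
\end{remark}

Theorem \ref{thPoll} also adds a term to two further expansions of \cite{MS}, and removes the restriction $\lambda\ge1$ from them.

\begin{cor}\label{corE}
For the Pollaczek weight with $\lambda>0$, $a>0$, $b=0$,
$$
E_n=-2a\log n+2a-1+\log\frac{\Gamma(\lambda+a)\Gamma(\lambda+a+1)}{\Gamma(2\lambda)}+\frac{2\kappa(2a)^{1/3}}{n^{2/3}}+o(n^{-2/3}).
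$$
\end{cor}

Let $\mu_n$ be the normalized zero counting measure of $p_n$, let $d\nu_n=\rho_n\,dx$, and let $I[\mu_n,\nu_n]=-\iint\log|x-y|\,d\mu_n(x)d\nu_n(y)$ be their mutual energy.

\begin{cor}\label{corI}
For the same weights,
$$
I[\mu_n,\nu_n]=\log2-\frac{1-2a}{2n}+\frac{\kappa(2a)^{1/3}}{n^{5/3}}+o(n^{-5/3}).
$$
\end{cor}

We work with the recurrence relation rather than with the external field, and several ingredients are borrowed. The use of harmonic measure for Theorem \ref{thET} follows Pearson's value distribution theory \cite{Pe}. Monotone quadratic forms of Tur\'an type appear in \cite{DN}, and non-Szeg\H{o} weights with monotone coefficients are studied in \cite{KLS}. Airy asymptotics for recurrences is well established \cite{WW,Ge}; we prove the estimates we need directly. The Blaschke product of Section \ref{secF} is modeled on the one used for Bernstein weights in \cite{BMRW}.

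Section \ref{secW} collects facts about the weights and contains the proof of Theorem \ref{thET}. Theorem \ref{thMon} is proved in Section \ref{secM}. The turning points and the constant $\kappa$ are analyzed in Section \ref{secT}, and this leads to Theorems \ref{thAiry} and \ref{thPoll} in Section \ref{secF}. Section \ref{secEx} is devoted to Theorem \ref{thEx}, and Section \ref{secC} to the corollaries.

Throughout, $n$ is large, and $C,c$ are positive constants that may depend on $w$ and change from line to line. We write $A\asymp B$ if $cB\le A\le CB$. Pointwise statements involving $w$ or boundary values are meant almost everywhere.

\section{The weight function}\label{secW}

Let $d\mu=dx/(\pi\sqrt{1-x^2})$. We use the following known results, valid whenever $w>0$ a.e.\ on $[-1,1]$. By Rakhmanov's theorem \cite{Ra},
\begin{equation}\label{rakh}
a_n\to\tfrac12,\quad b_n\to0,\quad \nu_n\to\mu\ \text{ weakly},\quad \frac{p_{n+1}(z)}{p_n(z)}\to z+\sqrt{z^2-1}\quad(z\notin[-1,1]).
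\end{equation}
By a theorem of M\'at\'e, Nevai and Totik \cite{MNT},
\begin{equation}\label{mnt}
S_nw\to\frac2\pi\sqrt{1-x^2}\ \text{ in }L^1[-1,1],\qquad S_n=p_{n+1}^2-2xp_np_{n+1}+p_n^2 .
\end{equation}
(It is equivalent to put the Tur\'an determinant $p_n^2-p_{n-1}p_{n+1}$ in place of $S_n$, since $p_{n+1}+p_{n-1}-2xp_n\to0$ in $L^2(w)$.) We also recall that $p_{n+1}/p_n$ maps the upper half plane into itself, and increases to the right of the zeros of $p_n$.

\begin{lm}\label{lmPoll}
Every Pollaczek weight satisfies the hypotheses of Theorem \ref{thAiry}, with $\alpha=1$ and $c_\pm=a\pm b$.
\end{lm}

\begin{proof}
By \eqref{pollrec}, $a_n$, $b_n$ and $e_n^\pm$ are convergent power series in $1/n$, so they are eventually monotone. Also $2a_n\pm b_n=1-(a\pm b)/n+O(n^{-2})$, and the second difference of the remainder is $O(n^{-4})$. Now let $x\to1$. If $a+b>0$, then $t\asymp(1-x)^{-1/2}$, and $w\to0$ by Stirling's formula. If $a+b=0$, then $t\to0$ and $w=O((1-x)^{\lambda-1/2})$. The endpoint $-1$ is similar. Hence $w\in L^{3/2}$.
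\end{proof}

\begin{proof}[Proof of Theorem \ref{thET}]
Regard $x=\cos\theta$ as a random variable, uniform on $[-1,1]$, and let $\varphi$ be independent of $x$ and uniform on $(0,\pi)$. Put $R_n=p_{n+1}/p_n$.

Let $f$ be continuous on $\mathbb R\cup\{\infty\}$, with Poisson integral $\tilde f$. The functions $\tilde f\circ R_n$ are harmonic and uniformly bounded in the upper half plane, and they converge there to $\tilde f(z+\sqrt{z^2-1})$. Hence their boundary values converge weak-$*$ in $L^\infty$. On $(-1,1)$ this means
$$
f(R_n(x))\rightharpoonup\tilde f(e^{i\theta})=\frac1\pi\int_0^\pi f(\cos\theta+\sin\theta\cot\varphi)\,d\varphi .
$$
So the pair $(x,R_n(x))$ converges in law to $(x,\cos\theta+\sin\theta\cot\varphi)$. Since $\rho_n=S_nw/|R_n-e^{i\theta}|^2$, we see from \eqref{mnt} that $\rho_n$ converges in law to $\rho_\infty=2\sin^2\varphi/(\pi\sin\theta)$. The Fourier series of $\log\sin$ gives
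\begin{equation}\label{means}
\frac1\pi\int_0^\pi\log\sin\theta\,d\theta=-\log2,\qquad \frac1\pi\int_0^\pi2\sin^2\varphi\,\log(2\sin^2\varphi)\,d\varphi=1-\log2,
\end{equation}
whence $-\frac1\pi\iint\rho_\infty\log\rho_\infty\,d\varphi\,dx=\log\pi-1$.

The function $r\log r$ is continuous and bounded below on $[0,\infty)$. So the upper bound follows from Fatou's lemma. Convergence of the means is equivalent to uniform integrability, which is \eqref{ui}.
\end{proof}

\section{Monotone coefficients: proof of Theorem \ref{thMon}}\label{secM}

Write $e_k=e_k^+$. For a sequence $y_k$ put $u_k=a_{k+1}(y_{k+1}-y_k)$. Then
\begin{equation}\label{SL}
a_{k+1}y_{k+1}+(b_k-x)y_k+a_ky_{k-1}=u_k-u_{k-1}+(e_k-x)y_k .
\end{equation}

\begin{prop}\label{propUI}
Under \eqref{M} there is $C$ such that $\int_{\{\rho_n>Cw\}}\rho_n^{8/7}\,dx\le C$ for all large $n$.
\end{prop}

\begin{proof}
By the reflection $x\mapsto-x$ it is enough to consider $x\in[0,1]$. Choose $n_0$ so that for $k\ge n_0-1$ the sequence $e_k$ is monotone, $a_k\ge0.4$ and $|e_k-1|\le0.1$. Put $v_k=e_k-x$. For a real sequence $y_k$ denote the expression \eqref{SL} by $f_k$, and let
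$$
H_k=u_k^2+v_ka_{k+1}y_ky_{k+1},\qquad H_k^*=u_{k-1}^2+v_ka_ky_{k-1}y_k .
$$
Direct computation gives
\begin{equation}\label{Hid}
H_k-H_k^*=f_k(u_k+u_{k-1})+v_k\,\Delta a_k\,y_k^2,\qquad H_{k+1}^*-H_k=\Delta e_k\,a_{k+1}y_ky_{k+1}.
\end{equation}
If $k\ge n_0$ and $v_k\ge0$, then $v_k\le1.1<4\cdot0.4$, and completing the square shows that $H_k\asymp u_k^2+v_ky_k^2$ and $H_k^*\asymp u_{k-1}^2+v_ky_k^2$. In that case
\begin{equation}\label{H1}
H_k^*\le(1+C|\Delta a_k|)H_k+|f_k|\,(|u_k|+|u_{k-1}|).
\end{equation}
For $y_k=p_k(x)$ we have $f_k=0$ and $(H_k-S_k/4)w\to0$ in $L^1$. So by \eqref{mnt},
\begin{equation}\label{Hinf}
w(x)\liminf_kH_k\le\sqrt{1-x^2}.
\end{equation}

\emph{Case 1: $e_k$ is nonincreasing.} For $x<1$ we have $v_k\ge1-x>0$, and
$$H_{k+1}^*/v_{k+1}-H_k/v_k=u_k^2\,(1/v_{k+1}-1/v_k)\ge0 .$$
With \eqref{H1} and \eqref{Hinf} this gives $\rho_n\le CwH_n/v_n\le C(1-x)^{-1/2}$, which is enough.

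\emph{Case 2: $e_k$ is nondecreasing.} Since $y_ky_{k+1}\ge-(y_{k+1}-y_k)^2/4$, the second identity in \eqref{Hid} gives $H_k\le(1+C\Delta e_k)H^*_{k+1}$ when $v_k\ge0$. Alternating this with \eqref{H1}, we obtain for $k\ge n_0$ with $v_k\ge0$,
\begin{equation}\label{H2}
u_{k-1}^2+v_ky_k^2\le C\Big(\liminf_jH_j+\sum_{j\ge k}|f_j|(|u_j|+|u_{j-1}|)\Big).
\end{equation}
We use \eqref{H2} twice.

First take $y_k=p_k(x)$. If $x<e_n$, we get $\rho_n\le C/v_n$. If $e_n<x<1$, let $N>n$ be the first index with $v_N\ge0$, and put $U_k=a_{k+1}(|p_{k+1}|-|p_k|)$. By \eqref{rec}, $U_k-U_{k-1}\ge|v_kp_k|$ for $n_0\le k<N$. If $U_{n-1}\le0$, it follows that $|p_n|\le|p_{n_0}|\le C$. Otherwise $|v_np_n|\le U_n\le U_{N-1}\le|u_{N-1}|$, and $u_{N-1}^2w\le C$ by \eqref{H2} and \eqref{Hinf}. In all cases,
\begin{equation}\label{pt}
\rho_n(x)\le C\max\{w(x),\,|x-e_n|^{-2}\}.
\end{equation}

Next let $I=\{t\in[-1,1]:|t-e_n|\le\delta\}$ and $m=\nu_n(I)$. Take $x=e_n$ and $y_k=\int_Ip_np_kw\,dt$, so that $y_n=m$ and $f_k=\int_I(t-e_n)p_np_kw\,dt$. Bessel's inequality gives $\sum y_k^2\le m$ and $\sum f_k^2\le\delta^2m$. Hence, by \eqref{H2}, $|y_{k+1}-y_k|\le C\sqrt{\delta m}$ for $k\ge n$. So $y_k\ge m/2$ for at least $c\sqrt{m/\delta}$ indices $k$, and $m\ge cm^2\sqrt{m/\delta}$. That is,
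$$\nu_n([e_n-\delta,e_n+\delta])\le C\delta^{1/3}.$$
By \eqref{pt}, the integral of $\rho_n^{8/7}$ over $\{\rho_n>Cw\}\cap[0,1]$ is at most $C\int|x-e_n|^{-2/7}d\nu_n$. This is bounded because $2/7<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMon}]
If $w\log^+w\in L^1$, Proposition \ref{propUI} implies \eqref{ui}, and Theorem \ref{thET} applies. For the converse, note that $p_n$ and $p_{n+1}$ have no common zero, so $\max(\rho_n,\rho_{n+1})\ge\delta_nw$ with $\delta_n>0$. If $w\log^+w\notin L^1$, one of $F_n$, $F_{n+1}$ is therefore $-\infty$.
\end{proof}

\section{Turning points}\label{secT}

In this section and the next, $w$ satisfies the hypotheses of Theorem \ref{thAiry}. By Proposition \ref{propUI},
\begin{equation}\label{Lp}
\limsup_n\|\rho_n\|_{L^p}<\infty\quad\text{for some }p>1 .
\end{equation}
Put $x_k^\pm=b_k\pm2a_k$, $s_k=k^{-1-\alpha}$ and $\eps=s_n^{1/3}$. The local scale at $\pm1$ is
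$$
\tau_\pm=(2\alpha c_\pm)^{1/3}\eps\quad\text{(soft endpoint)},\qquad \tau_\pm=\eps/\log^2n\quad\text{(hard endpoint)}.
$$
We state everything for the endpoint $+1$ and drop the sign; reflection gives the statements for $-1$. Let $\sigma_k=s_k$ in the soft case and $\sigma_k=k^{-3}$ in the hard case. Summing the second differences, we find
\begin{equation}\label{diffs}
\begin{gathered}
|\Delta a_k|+|\Delta b_k|\le Cs_k,\qquad |\Delta^2a_k|+|\Delta^2b_k|\le Cs_k/k,\qquad \Delta a_k\ge-Ck^{-3},\\
|\Delta x_k|\le C\sigma_k,\qquad|\Delta^2x_k|\le C\sigma_k/k .
\end{gathered}
\end{equation}
Note that $e_k=x_k+\Delta a_k$. In the soft case $1-x_k\sim c_+k^{-\alpha}$ and $\Delta x_k\sim\alpha c_+s_k$, and both $x_k$ and $e_k$ eventually increase. In the hard case $x_k=1+O(k^{-2})$. Finally,
\begin{equation}\label{scales}
s_n=o(\tau^2),\quad ns_n^2=o(\tau^3),\quad n\tau\ge n^c,\quad \sigma_n=O(\tau^3),
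\end{equation}
and $\sigma_n=o(\tau^3)$ in the hard case.

We need the functions of the second kind $q_k(z)=\int p_k(t)w(t)(z-t)^{-1}dt$, which satisfy \eqref{rec} for $k\geq1$. On $(-1,1)$ we take their boundary values from above. The ratios
$$P_k=a_{k+1}p_{k+1}/p_k,\qquad Q_k=a_{k+1}q_{k+1}/q_k$$
both solve $M_k=\Phi_k(M_{k-1})$, where $\Phi_k(M)=x-b_k-a_k^2/M$. Orthogonality and the Wronskian identity $a_{n+1}(p_{n+1}q_n-p_nq_{n+1})=1$ give
\begin{equation}\label{green}
\int\frac{\rho_n(t)\,dt}{z-t}=p_nq_n=\frac1{P_n-Q_n},\qquad\text{so that}\qquad \pi\rho_n=\frac{-\Im Q_n}{|P_n-Q_n|^2}\ \text{ on }(-1,1).
\end{equation}

\begin{lm}\label{lmGrow}
(i) In the soft case there is $k_0$ such that $0<p_{k_0}(x)<p_{k_0+1}(x)<\dots<p_{m+1}(x)$ for all large $m$ and all $x\ge e_m$.

(ii) In the hard case $p_{k+1}(x)/p_k(x)\ge1-C/k$ for $x\ge1$.
\end{lm}

\begin{proof}
Take $y_k=p_k(1)>0$, so that $u_k-u_{k-1}=(1-e_k)y_k$.

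(i) Suppose that $u_k\le0$ for all large $k$. Then $-u_j\ge u_{2k}-u_j\ge ck^{1-\alpha}y_{2k}$ for $k\le j\le3k/2$, and summation gives $y_k\ge ck^{2-\alpha}y_{2k}$. Since $y_k$ is eventually nonincreasing, $\sum p_k^2(1)<\infty$. But then the orthogonality measure has an atom at $1$, which is false. So $p_{k_0+1}/p_{k_0}>1$ at $x=1$ for some large $k_0$, and hence on a half line $[x^*,\infty)$ with $x^*<1$ on which $p_{k_0}>0$. The claim follows from \eqref{SL} by induction.

(ii) The numbers $r_k=u_k/y_k>-a_{k+1}\ge-1$ satisfy $r_k=r_{k-1}/(1+r_{k-1}/a_k)+1-e_k$. By \eqref{diffs}, $1-e_k\le C_0k^{-2}$. Thus $r_k\le r_{k-1}-r_{k-1}^2+C_0k^{-2}$ whenever $r_{k-1}<0$. If $r_m<-\sqrt{2C_0}/m$ for some $m$, then $r_k\le r_{k-1}-C_0m^{-2}$ for all $k>m$, which contradicts $r_k>-1$. This proves the bound at $x=1$, and the ratio increases with $x$.
\end{proof}

\begin{lm}\label{lmP}
If $x=b_n+2a_n\cosh t$ with $t\ge\tau$, then $|P_n(x)-a_ne^t|\le C\tau^2/t$. In the hard case $C$ may be replaced by $o(1)$.
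\end{lm}

\begin{proof}
The number $\Lambda=a_ne^t$ is a fixed point of $\Phi_n$, so
$$
P_k-\Lambda=\frac{a_k^2}{P_{k-1}\Lambda}(P_{k-1}-\Lambda)+D_k,\qquad D_k=b_n-b_k+\frac{a_n^2-a_k^2}{\Lambda}.
$$
Let $n/2\le k\le n$ and $j=n-k$. By Lemma \ref{lmGrow} and \eqref{diffs}, $P_{k-1}\ge a_k(1-C/n)$ and $a_k\le a_n(1+C/n)$. So the factor in front of $P_{k-1}-\Lambda$ lies between $0$ and $(1+C/n)e^{-t}$, and $|P_k-\Lambda|\le C$. Furthermore,
$$
D_k=x_n-x_k+(a_n-a_k)\Big(\frac{a_n+a_k}{a_n}e^{-t}-2\Big)=O\big(\sigma_nj+s_njt+s_n^2j^2\big).
$$
Iterating from $k=\lceil n/2\rceil$ gives $|P_n-\Lambda|\le C\big(e^{-nt/3}+\sigma_n/t^2+s_n/t+s_n^2/t^3\big)$. Now use \eqref{scales}.
\end{proof}

\begin{lm}\label{lmQ}
There is $T_0$ such that if $x=b_n+2a_n\cos\theta$ with $T_0\tau\le\theta\le2\pi/3$, then $|Q_n(x)-a_ne^{-i\theta}|\le C\tau^2/\theta$.
\end{lm}

\begin{proof}
Let $d$ be the hyperbolic distance in the lower half plane. For $x_k^-<x<x_k^+$ write $x=b_k+2a_k\cos\theta_k$. Then $\Phi_k$ is an isometry with the fixed point
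$$\zeta_k=a_ke^{-i\theta_k}=\tfrac12(x-b_k)-\tfrac i2\sqrt{(x_k^+-x)(x-x_k^-)} .$$

We first check that $d(Q_k,\zeta_k)\to0$ as $k\to\infty$, for a.e.\ $x\in(-1,1)$. Fix a compact interval in $(-1,1)$ and a large $k$. On this interval $Q_k^K=\Phi_{k+1}^{-1}\circ\dots\circ\Phi_K^{-1}(\zeta_K)$ is the boundary value of the function $Q_k$ for the recurrence whose coefficients are frozen from the index $K$ on. As $K\to\infty$ these functions converge to $Q_k$ in the upper half plane, which they map into the lower one. On the interval, $d(Q_k^{K+1},Q_k^K)=d(\zeta_{K+1},\zeta_K)$ is uniformly summable, so the boundary values converge uniformly. Their limit is the boundary value of $Q_k$, because the functions $(Q_k^K-i)^{-1}$ are uniformly bounded. Thus $d(Q_k,\zeta_k)\le\sum_{j\ge k}d(\zeta_{j+1},\zeta_j)\to0$.

Now let $x$ be as in the statement. For $k\ge n-1$ we have $c\theta\le\theta_k\le3\pi/4$, $\theta_k^2\asymp x_k-x$ and $\theta_{k+1}\asymp\theta_k$. Put $\eta_k=\sigma_k/\theta_k^2+s_k/\theta_k$. From \eqref{diffs} and the formula for $\zeta_k$,
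$$|\Delta\zeta_k|\le C\theta_k\eta_k,\qquad|\Delta^2\zeta_k|\le C\theta_k\eta_k(1/k+\eta_k).$$
Define
$$N_k=\zeta_k+\delta_k,\qquad \delta_k=\frac{\bar\zeta_k(\zeta_k-\zeta_{k-1})}{\bar\zeta_k-\zeta_k}.$$
Then $|\delta_k|\le C\eta_k$ and $|\delta_k-\delta_{k-1}|\le C\eta_k(1/k+\eta_k)$. Since $\eta_k/\theta_k\le C\tau^2/\theta^2$, for large $T_0$ we have $-\Im N_k\asymp\theta_k$ and $|N_k|\asymp1$. The choice of $\delta_k$ gives
$$
N_{k-1}\big(\Phi_k(N_{k-1})-N_k\big)=(\delta_{k-1}-\delta_k)\bar\zeta_k+\delta_k(\zeta_k-\zeta_{k-1}-\delta_{k-1}).
$$
Hence $d(\Phi_k(N_{k-1}),N_k)\le C\eta_k(1/k+\eta_k)/\theta_k$. As the $\Phi_k$ are isometries and $d(Q_k,N_k)\to0$,
$$
d(Q_n,N_n)\le C\sum_{k>n}\Big(\frac{\sigma_k}{k\theta_k^3}+\frac{s_k}{k\theta_k^2}+\frac{s_k^2}{\theta_k^3}+\frac{\sigma_k^2}{\theta_k^5}\Big)\le C\Big(\frac{\sigma_n+ns_n^2}{\theta^3}+\frac{s_n}{\theta^2}+\sum_{k>n}\frac{\sigma_k^2}{\theta_k^5}\Big).
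$$
In the soft case the last sum is at most $C\sigma_n\sum\Delta x_k\,(x_k-x)^{-5/2}\le C\sigma_n/\theta^3$. In the hard case it is at most $C(n\theta)^{-5}$. By \eqref{scales}, $d(Q_n,N_n)\le C\tau^2/\theta^2$, and the lemma follows.
\end{proof}

\begin{lm}\label{lmAiry}
In the soft case write $x=x_n+\tau^2\xi/2$. Then, as $n\to\infty$:

(i) $\tau\rho_n(x)\to2\Ai^2(\xi)$ uniformly for bounded $\xi$;

(ii) $2(P_n(x)-a_n)/\tau\to-\Ai'(\xi)/\Ai(\xi)$ locally uniformly where $\Ai(\xi)\ne0$;

(iii) $\displaystyle\lim_{A\to\infty}\limsup_n\frac1\eps\int_{\{\xi>A\}}\rho_n|\log(\eps\rho_n)|\,dx=0$.
\end{lm}

\begin{proof}
Let $\xi=\xi_n$ converge to a limit, again called $\xi$, and put $r=\tau(k-n)$. For bounded $r$ we have $2(x-e_k)/\tau^2=\xi-r+o(1)$. Let $y_k$ solve the recurrence at $x$, with $|y_n|+|u_n|/\tau=1$. By \eqref{SL}, the pair $(y_k,2u_k/\tau)$ follows an Euler scheme of step $\tau$ for
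$$Y''(r)=(\xi-r)Y(r).$$
So along subsequences it converges locally uniformly to $(Y,Y')$, with $Y$ a nonzero solution.

If $y_k$ is a positive multiple of $p_k$, then $Y$ is nonnegative and nondecreasing on $(-\infty,\xi)$, by Lemma \ref{lmGrow}. So $Y$ is a multiple of $\Ai(\xi-r)$, which proves (ii). If $y_k$ is a multiple of $q_k$, Lemma \ref{lmQ} at degree $k$ gives $Y'=(-i\sqrt{r-\xi}+O(r^{-1/2}))Y$ as $r\to+\infty$. This forces $Y$ to be a multiple of $(\Bi-i\Ai)(\xi-r)$. The quotient
$$\frac1{P_n-Q_n}=\frac{p_nq_n}{a_{n+1}(p_{n+1}q_n-p_nq_{n+1})}$$
does not depend on the normalizations, and $\Ai\Bi'-\Ai'\Bi=1/\pi$. Therefore
$$\tau/(P_n-Q_n)\to2\pi\Ai(\xi)\big(\Bi(\xi)-i\Ai(\xi)\big),$$
and (i) follows from \eqref{green}.

For (iii), let $\xi>A$ with $A$ large, and $x<1$. Put $D=x-x_n\le Cns_n$ and $J=\lfloor c_0D/s_n\rfloor$. For small $c_0$ we have $J\le n$, and $x-x_k\ge D/2$ for $n\le k\le n+J$. For these $k$, Lemma \ref{lmP} gives $p_{k+1}/p_k\ge1+c\sqrt D$. Let $N$ be the largest index $k\le2n$ with $e_k\le x$. Then $N\ge n+J$, and by Lemma \ref{lmGrow},
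$$\rho_n(x)\le e^{-cJ\sqrt D}\rho_N(x)\le e^{-c\xi^{3/2}}\rho_N(x).$$
If $N<2n$, then $|x-x_N|\le Cs_n$, and (i) at degree $N$ gives $\eps\rho_n\le Ce^{-c\xi^{3/2}}$. If $N=2n$, then $\xi\ge cn^{(2-\alpha)/3}$, so $\rho_n\le e^{-n^c}\rho_{2n}$. It remains to use $y|\log y|\le C(y^{1/2}+y^p)$ and \eqref{Lp}.
\end{proof}

\begin{prop}\label{propK}
The limit \eqref{kappa} exists, and $\kappa>0$. Moreover, $\int_{-T^2}^\infty\Ai^2=T/\pi+O(T^{-2})$.
\end{prop}

\begin{proof}
Write $y(x)=\Ai(-x)=\sqrt{m/\pi}\,\sin\phi$ and $\Bi(-x)=\sqrt{m/\pi}\,\cos\phi$. Then $\phi'=1/m$ and \cite[\S9.11]{NIST}
$$m(x)=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-xt-t^3/12}\,dt .$$
So for $x>0$ we have $m\le x^{-1/2}$ and $0<-m'\le\frac12x^{-3/2}$, while $xm^2=1+O(x^{-3})$. The function $U(x)=\int_{-\infty}^xy^2=y'^2+xy^2$ satisfies
$$
\pi mU=(\cos\phi+\tfrac12m'\sin\phi)^2+xm^2\sin^2\phi .
$$
This is $1+O(x^{-3/2})$, which gives the last claim. It is also at most $1+\frac14x^{-3/2}+\frac1{16}x^{-3}$. Thus $\kappa=\lim_{x\to\infty}K(x)$, if this limit exists, where
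$$K(x)=-\int_{-\infty}^xy^2\log y^2-U\big(\log(4\pi^2U)-2\big).$$
Differentiation gives
$$
K'=-y^2\log(\pi mU)+\frac{m^2}\pi\,g(\phi)\phi',\qquad g(\phi)=\sin^2\phi\,\big(1-\log(4\sin^2\phi)\big).
$$
The first term is $O(x^{-2})$. The function $g$ is even and $\pi$-periodic, has mean zero by \eqref{means}, and satisfies $|g|\le0.4$. So its primitive vanishes at the multiples of $\pi/2$ and is bounded by $0.1\pi$. As $m$ decreases to $0$, the limit exists.

Let $x_1$ be the first zero of $y$. From the tables \cite[\S9.9]{NIST}, $x_1>2.3$, $U(x_1)=\Ai'(-x_1)^2\in(0.49,0.5)$, and $\max y^2<0.29$. Hence
$$K(x_1)\ge U(x_1)\big(2-\log(4\pi^2U(x_1)\max y^2)\big)>0.12 .$$
On $(x_1,\infty)$ the first term of $K'$ is at least $-0.3/(\pi x^2)$. The integral of the second term is at most $0.1\,m(x_1)^2\le0.1/x_1$ in modulus. So $\kappa\ge0.12-0.2/x_1>0$.
\end{proof}

\section{Asymptotics of $F_n$: proof of Theorems \ref{thAiry} and \ref{thPoll}}\label{secF}

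The term we seek is small, so the oscillations of $\rho_n$ between the turning points must be averaged accurately. We do this by a contour deformation.

Let $\hat x^\pm=e_n^\pm$ at a soft endpoint and $\hat x^\pm=\pm(1+\tau_\pm^2)$ at a hard one, and define $\hat a,\hat b$ by $\hat x^\pm=\hat b\pm2\hat a$. Both $\hat a-a_n$ and $\hat b-b_n$ are $O(\eps^2/\log^4n)$, hence $O(\tau_\pm^2)$. The polynomial $p_n$ has no zeros on $[\hat x^+,\infty)$, by Lemma \ref{lmGrow}(i) in the soft case and trivially in the hard case. Moreover,
\begin{equation}\label{Pedge}
P_n(\hat x^+)\ge a_n+c\tau>\hat a,
\end{equation}
by Lemma \ref{lmAiry}(ii) at $\xi=0$ in the soft case and by Lemma \ref{lmP} in the hard case. The reflected statements hold at $\hat x^-$.

For $\omega=t+i\theta$ in the half strip $t\ge0$, $0\le\theta\le\pi$, put
$$
x=\hat b+2\hat a\cosh\omega,\qquad B(\omega)=\frac{P_n(x)-\hat ae^{\omega}}{P_n(x)-\hat ae^{-\omega}},\qquad L(\omega)=\log\frac{2\pi\hat a\sinh\omega}{i\eps},
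$$
with the principal branch of the logarithm. For $\omega=i\theta$ let $h=2\pi\hat a\sin\theta\,\rho_n(x)$. Constants below do not depend on the parameter $T$.

\begin{lm}\label{lmB}
The function $B$ is analytic in the closed half strip, $|B|\le e^{-t}$, and $|B|=1$ for $t=0$. There is $T_1\ge2$ such that for $T\ge T_1$,
\begin{gather}
|B(t)|\le C\tau^2(1+1/t)/\sinh t,\qquad t\ge T\tau,\label{B1}\\
h=(1-\Re B(i\theta))\big(1+O(\tau^2/\theta^2)\big),\qquad T\tau\le\theta\le\pi/2,\label{B2}\\
\limsup_n\frac1\eps\int_{|\omega|=T\tau}|B|(1+|L|)\,|d\omega|\le C\,\frac{\log T}{T^2},\label{B3}
\end{gather}
the last integral being taken over the quarter circle in the half strip.
\end{lm}

\begin{proof}
$B$ is a rational function of $\zeta=e^{-\omega}$. It is unimodular for $|\zeta|=1$, and it vanishes at $\zeta=0$ because $P_n=x+O(1)$ at infinity. The denominator has no zeros in the unit disk. Indeed, for nonreal $\zeta$ the numbers $\Im P_n$ and $\Im\zeta$ have opposite signs, and for real $\zeta$ we have $|P_n|>\hat a$ by \eqref{Pedge}. So $B$ is a finite Blaschke product and $|B|\le|\zeta|$. Since $1-B=2\hat a\sinh\omega/(P_n-\hat ae^{-\omega})$, we also get
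\begin{equation}\label{den}
|P_n-\hat ae^{-\omega}|\ge\hat a|\sinh\omega| .
\end{equation}

We have $2\hat ae^{\pm\omega}=x-\hat b\pm\sqrt{(x-\hat x^+)(x-\hat x^-)}$. In the ranges of \eqref{B1} and \eqref{B2}, replacing $\hat x^\pm$ by $x_n^\pm$ changes this by $O(\tau^2(1+1/|\omega|))$. So Lemmas \ref{lmP} and \ref{lmQ} give, in these ranges respectively,
$$P_n-\hat ae^t=O(\tau^2(1+1/t)),\qquad Q_n-\hat ae^{-i\theta}=O(\tau^2/\theta).$$
The first estimate and \eqref{den} give \eqref{B1}. The second, with \eqref{green} and \eqref{den}, gives
$$
h=\frac{2\hat a^2\sin^2\theta}{|P_n-\hat ae^{-i\theta}|^2}\big(1+O(\tau^2/\theta^2)\big)=\tfrac12|1-B|^2\big(1+O(\tau^2/\theta^2)\big),
$$
which is \eqref{B2}.

In the hard case the integral in \eqref{B3} is $O(T\tau\log n)=o(\eps)$. In the soft case $1+|L|\le C\log T$ on the arc, and Lemma \ref{lmAiry}(ii) gives, for $\Omega>0$,
$$
B(\tau\Omega)\to\mathcal B(\Omega)=\frac{\Ai'(\Omega^2)+\Omega\Ai(\Omega^2)}{\Ai'(\Omega^2)-\Omega\Ai(\Omega^2)} .
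$$
By Vitali's theorem the same holds for $\Re\Omega>0$, $\Im\Omega\ge0$. The standard asymptotics of $\Ai$ and $\Ai'$ \cite[\S9.7]{NIST} show that $\mathcal B=O(|\Omega|^{-3})$ for $0\le\arg\Omega\le\pi/3$, and that
$$\mathcal B=O\big(|\Omega|^{-3}+e^{\frac43\Re\Omega^3}\big),\qquad \pi/3\le\arg\Omega\le\pi/2 .$$
So the integral of $|\mathcal B|$ over the quarter circle $|\Omega|=T$ is $O(T^{-2})$. Now \eqref{B3} follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thAiry}]
Since $\int\rho_n=1$, we have $F_n=\log\eps-\int\rho_n\log(\eps\rho_n)\,dx$. Fix $T\ge T_1$. Split $[-1,1]$ into the middle part $X_0$, where $x=\hat b+2\hat a\cos\theta$ with $\theta\in\Theta=[T\tau_+,\pi-T\tau_-]$, and the two end intervals $X_\pm$. We denote by $\mathcal R$ any quantity with
$$\limsup_n|\mathcal R|/\eps\le C(\log T)/T .$$

\emph{The middle part.} With $L=L(i\theta)$, which is real,
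$$-\int_{X_0}\rho_n\log(\eps\rho_n)\,dx=\frac1\pi\int_\Theta h\,(L-\log h)\,d\theta .$$
By \eqref{B2}, replacing $h$ by $h_0=1-\Re B$ changes this by at most
$$C\sum_\pm\int_{T\tau_\pm}^{\pi/2}\frac{\tau_\pm^2}{\theta^2}\big(1+|\log(\theta/\eps)|\big)\,d\theta=\mathcal R .$$
The function $-(1-\cos\psi)\log(1-\cos\psi)$ is even and of class $C^1$, and its mean is $\log2-1$ by \eqref{means}. Hence, with fixed coefficients $d_k$ such that $\sum|d_k|<\infty$,
$$
h_0(L-\log h_0)=L+\log2-1+\Re\Big(-LB+\sum_{k\ge1}d_kB^k\Big).
$$
The expression in parentheses is analytic in the half strip, decays exponentially at infinity, and is bounded by $C|B|(1+|L|)$. Move its integral from $i\Theta$ to the quarter circles $|\omega|=T\tau_+$, $|\omega-i\pi|=T\tau_-$ and the remaining parts of the two horizontal sides. By \eqref{B1}, \eqref{B3} and their reflections, the result is $\mathcal R$. Finally, $\frac1\pi\int_0^\pi(L+\log2-1)\,d\theta=\log(2\pi\hat a/\eps)-1$, and $\hat a-a_n=o(\eps)$. Therefore
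\begin{equation}\label{split}
F_n=\log(2\pi a_n)-1+\mathcal E_++\mathcal E_-+\mathcal R,
\end{equation}
where
$$
\mathcal E_\pm=-\int_{X_\pm}\rho_n\log(\eps\rho_n)\,dx-\frac1\pi\int_0^{T\tau_\pm}(L+\log2-1)\,d\theta .
$$

\emph{A soft end.} Here $X_+$ corresponds to $\xi>-T^2+o(1)$, and $\chi=\log(\tau/(2\eps))$ is a constant. By Lemma \ref{lmAiry}(i) and (iii),
$$
\frac{\mathcal E_+}\tau\to-\int_{-T^2}^\infty\Ai^2\log\Ai^2-\frac T\pi\big(\log(4\pi T)-2\big)+\chi\Big(\int_{-T^2}^\infty\Ai^2-\frac T\pi\Big).
$$
By Proposition \ref{propK}, the right hand side tends to $\kappa$ as $T\to\infty$.

\emph{A hard end.} We show that $\mathcal E_+=o(\eps)$. At $x=\hat x^+=1+\tau^2$ the numbers $y_k=q_k(x)$ are positive by \eqref{green}, and they tend to $0$. Also $x>e_k$ for $k\ge n$. So by \eqref{SL}, $u_k$ increases to $0$ for $k\geq n$, which gives $Q_n(\hat x^+)<a_{n+1}$. With \eqref{Pedge} and \eqref{green} we obtain
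$$
\nu_n(X_+)\le CT^2\tau^2\int\frac{\rho_n(t)\,dt}{\hat x^+-t}\le CT^2\tau .
$$
By \eqref{Lp}, the set $\{\rho_n>n^K\}$ contributes $O(1/n)$ to $\int\rho_n|\log(\eps\rho_n)|$ if $K$ is a large constant. Hence
$$|\mathcal E_+|\le C\big(\nu_n(X_+)\log n+|X_+|+1/n+T\tau\log n\big)=o(\eps).$$

Insert these results in \eqref{split} and divide by $\eps$. Letting $n\to\infty$ and then $T\to\infty$ proves the theorem.
\end{proof}

Theorem \ref{thPoll} now follows from Lemma \ref{lmPoll} and Proposition \ref{propK}, because $\log(2a_n)=O(1/n)$ for the Pollaczek weights.

\section{Divergence of $F_n$: proof of Theorem \ref{thEx}}\label{secEx}

Multiplying a weight by a constant does not change $\rho_n$, so we ignore normalization. We shall multiply $v$ by factors that oscillate too fast for $p_n$ to follow. Put $\ell=\frac12\log(1/v)$, and choose $r_0\in(0,1)$ with $\ell\ge2$ for $|x|\ge r_0$. We need two observations.

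(a) For each $r\in[r_0,1)$ there is $\delta(r)>0$ with the following property. If a family of even weights $W$ satisfies $\limsup_n\sup_W|\log2a_n(W)|\le\delta(r)$, then for all large $n$ and all $W$ in the family,
\begin{equation}\label{big}
\int_{|x|>r}\ell\,p_n(W)^2\,W\,dx\ge\frac1{1-r}.
\end{equation}
Indeed, $\int_{|x|>r}\ell\,d\mu=\infty$, so there is a polynomial $\Pi\le\ell\,\mathbf 1_{|x|>r}$ on $(-1,1)$ with $\int\Pi\,d\mu>1/(1-r)$. For large $n$, the integral $\int\Pi\,p_n^2W$ is a fixed polynomial in the numbers $a_k(W)$, $|k-n|\le\deg\Pi$. It equals $\int\Pi\,d\mu$ when all of them are $1/2$. A value of $\delta$ that works for $r$ also works for smaller $r$, so we may take $\delta$ bounded below on compact subsets of $[r_0,1)$.

(b) If $W>0$ a.e.\ and $g$ is a positive step function, then
$$\log\frac{\gamma_n(gW)}{\gamma_n(W)}\to-\frac12\int\log g\,d\mu .$$
This is a simple case of the relative Szeg\H{o} asymptotics of M\'at\'e, Nevai and Totik. It follows from \eqref{rakh} by integrating, over $0\le t\le1$, the identity
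$$\frac d{dt}\log\gamma_n(g^tW)=-\frac12\int\log g\;p_n(g^tW)^2\,g^tW\,dx .$$

Choose $r_0<r_1<\dots\to1$ so finely that the sets $J_j=\{r_{j-1}\le|x|\le r_j\}$ and the numbers $L_j=\min_{J_j}\ell$ satisfy $\ell\le2L_j$ on $J_j$ and $L_j\,\mu(J_j)\le\delta(r_j)$. Take a smooth $1$-periodic function $\chi_j$, equal to $1$ near the integers, with
$$
\tfrac12\le\chi_j\le e^{L_j},\qquad\int_0^1\chi_j=1,\qquad\int_0^1\chi_j\log\chi_j>L_j/4 .
$$
It can be obtained by smoothing a function with the two values $\frac12$ and $e^{L_j}$. For $N\in\mathbb N$ let
$$h_{j,N}(x)=\chi_j\Big(N\,\frac{|x|-r_{j-1}}{r_j-r_{j-1}}\Big)\ \text{ on }J_j,\qquad h_{j,N}=1\ \text{ elsewhere}.$$
As $N\to\infty$, we have $h_{j,N}\to1$ and $h_{j,N}\log h_{j,N}\to\int_0^1\chi_j\log\chi_j$ weak-$*$ on $J_j$. Write $I_{j,n}(W)=\int_{|x|>r_j}\ell\,p_n(W)^2\,v\,dx$.

Start with $w_0=v$ and $n_0=0$, and suppose that $w_{j-1}$ has been defined and equals $v$ for $|x|>r_{j-1}$. The leading coefficient $\gamma_n$ decreases when the weight increases. Compare $h_{j,N}$ with the two step functions that equal $\frac12$ and $e^{L_j}$ on $J_j$ and $1$ elsewhere. Since $a_n=\gamma_{n-1}/\gamma_n$, (b) and \eqref{rakh} give
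$$
\limsup_n\sup_N|\log2a_n(w_{j-1}h_{j,N})|\le\tfrac12(L_j+\log2)\,\mu(J_j)\le\delta(r_j).
$$
By \eqref{big} there is $n_j>n_{j-1}$ such that $I_{j,n}(w_{j-1}h_{j,N})\ge1/(1-r_j)$ for all $n\ge n_j$ and \emph{all} $N$. Now take $N$ so large that $h_j=h_{j,N}$ and $w_j=w_{j-1}h_j$ satisfy
\begin{gather}
\int_{J_j}P^2v\,h_j\log h_j\ge\frac{L_j}4\int_{J_j}P^2v\qquad\text{for all real polynomials with }\deg P\le n_j,\label{c1}\\
I_{i,n}(w_j)\ge(1-2^{-j})\,I_{i,n}(w_{j-1})\qquad\text{for }1\le i<j,\ n\le n_j.\label{c2}
\end{gather}
This is possible by weak-$*$ convergence, because only finitely many moments are involved.

Put $h=\prod_jh_j$ and $w=hv$. Then $h\in C^\infty(-1,1)$, $v/2\le w\le C\sqrt v$, $\int h=2$, and $w_j\to w$ boundedly. Let $n_j\le n<n_{j+1}$ and $p_n=p_n(w)$. By \eqref{c2}, $I_{j,n}(w)\ge\frac1{2(1-r_j)}$. Use \eqref{c1} on each $J_i$ with $i>j$, the bound $h\ge\frac12$ elsewhere, and $y\log y\ge-1/e$. We obtain
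$$
-F_n=\int p_n^2v\,h\log h+\int h\cdot p_n^2v\log(p_n^2v)\ge\frac18I_{j,n}(w)-\log2-\frac2e ,
$$
and the right hand side tends to $+\infty$. \qed

\section{Proof of Corollaries \ref{corE} and \ref{corI}}\label{secC}

\begin{proof}[Proof of Corollary \ref{corE}]
By \cite[Theorem 1.2]{MS}, for all $\lambda>0$,
\begin{equation}\label{G}
G_n=-2a\log n+2a+\log\frac{\Gamma(\lambda+a)\Gamma(\lambda+a+1)}{\pi\,\Gamma(2\lambda)}+o(1).
\end{equation}
In view of Theorem \ref{thPoll}, it is enough to improve $o(1)$ to $O(1/n)$. We follow the integration by parts used in \cite{MS}. Let $g=\log w-(x(1-x^2)w)'/w$. Then
$$
G_n=\int g\,d\nu_n-2\int x(1-x^2)p_np_n'w\,dx=\int g\,d\nu_n+2n(a_n^2+a_{n+1}^2-1)+4\sum_{k=1}^{n-1}a_k^2,
$$
where the second equality follows from \eqref{rec} as in \cite[Section 5]{MS}. Since $4a_k^2=1-2a/k+O(k^{-2})$, the last two terms add up to $-2a\log n+\mathrm{const}+O(1/n)$.

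Stirling's series may be differentiated termwise, and it shows that $\log w+2\pi t$ is smooth up to $x=1$. As $x(1-x^2)t'=t$ and $g$ is even, $g\in C^\infty[-1,1]$. So the Chebyshev coefficients of $g$ decay faster than any power.

Let $J$ be the Jacobi matrix of $w$, and let $J_0$ be the one with $a_k\equiv\frac12$, $b_k\equiv0$. Let $T_k,U_k$ be the Chebyshev polynomials. Their recurrence gives
$$T_k(J)-T_k(J_0)=U_{k-1}(J)(J-J_0)+2\sum_{j=1}^{k-1}U_{k-1-j}(J)(J-J_0)T_j(J_0).$$
For $1\le k\le n/2$ we have $T_k(J_0)_{nn}=0$, and the entries of $J-J_0$ that enter the $(n,n)$ entry of this sum are $O(1/n)$. Thus $\int T_k\,d\nu_n=T_k(J)_{nn}=O(k^2/n)$. The same bound is trivial for $k>n/2$. Hence $\int g\,d\nu_n=\int g\,d\mu+O(1/n)$, and \eqref{G} holds with remainder $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corI}]
Factoring $p_n$ gives $E_n=-2\log\gamma_n+2nI[\mu_n,\nu_n]$. From $\gamma_n=(a_1\cdots a_n)^{-1}$ and \eqref{pollrec},
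$$
2\log\gamma_n=2n\log2+2a\log n-\log\frac{\Gamma(\lambda+a)\Gamma(\lambda+a+1)}{\Gamma(2\lambda)}+O(1/n).
$$
Now apply Corollary \ref{corE}.
\end{proof}

\end{document}
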